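\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Traceroute sampling needs logarithmically many sources to map a random graph exactly, and sometimes linearly many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maps of the Internet are assembled from traceroutes, and a map made from one source is badly biased. Clauset and Moore showed that such a map makes the random graph $G(n,c/n)$ appear to have a degree distribution $P(k)\sim 1/k$, and asked how the number $m$ of sources must grow with $n$ to make the sample accurate. For every constant $c>1$, we determine the probability that $m$ random sources recover the degree distribution of the giant component exactly, with an error that vanishes uniformly in $m$. There is a sharp transition at $m=(\log n-\frac12\log\log n)/\log\frac{c+1}{c-1}+O(1)$, where the number of unseen edges is asymptotically Poisson. Beyond it, the probability of success stays at an explicit constant less than one until $m$ is of order $n$. The cause is odd cycles that hang from a single vertex.
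\end{abstract}
\maketitle

\section{Introduction}

Much of what we know about the wiring of the Internet comes from traceroutes, the routes taken by packets sent from a few monitors to many destinations. The resulting maps have heavy-tailed degree distributions~\cite{Faloutsos}. Before such maps are used to build models or design protocols, we should know how much of what they show is due to the measurement.

Lakhina et al.~\cite{Lakhina} found in simulations that traceroutes can produce a power law in a graph that has none. Clauset and Moore~\cite{CM} explained this by showing that a breadth-first tree in $G(n,c/n)$ has $P(k)\sim 1/k$ for $k\lesssim c$. They ended by asking how the number of sources has to grow with the network for the sample to be accurate. The case of one source is now well understood. Achlioptas et al.~\cite{ACKM} treated general degree sequences, and Bhamidi et al.~\cite{BGHK} treated random edge weights and listed several sources as an open problem.

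For several sources, simulations indicate that a fixed accuracy requires a number of sources proportional to the average degree~\cite{CM2}, and there are mean-field theories for the discovery of edges~\cite{DallAsta1} and for the merging of trees~\cite{DallAsta2}. Flaxman and Vera~\cite{FV} proposed a corrected estimator and analyzed it for average degree much larger than $\log n$. A different model, in which a source reports all shortest paths, has been studied for one source~\cite{Blondel} and for graphs of polynomially large degree~\cite{EHM}. None of these works determines when the bias in a sparse graph disappears.

In this paper we answer that question for the original model of~\cite{CM}. We find the limiting law of the number of sources needed to see every edge of the giant component, or equivalently to observe its degree distribution with no error. With probability $\e^{-\beta(0)}$, for an explicit constant $\beta(0)>0$, this number is
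\begin{equation}
\label{eq:threshold}
\frac{\log n-\frac12\log\log n}{\log\frac{c+1}{c-1}}+O(1) \enspace ,
\end{equation}
with discretized Gumbel fluctuations. Otherwise it is of order $n$. The proof also gives the leading term of the bias all the way up to this threshold.

Near the threshold, a given edge is missed with probability of order $1/n$. A limit theorem for a typical edge and a fixed number of sources therefore does not suffice. We need to control the visibility of all edges at once, and of tuples of edges, with error $o(1/\log n)$. We do this by replacing the search with a race between exponential clocks. The use of branching process limits to describe shortest paths is well established~\cite{HHM,BGHK}, and races of this kind also underlie ideal Poisson--Voronoi tessellations of trees~\cite{IPVT}. The uniform estimate, and its consequences for exact recovery, are to our knowledge new.

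\section{Unions of Spanning Trees}

Fix $c>1$, let $G=G(n,c/n)$, and let $\C$ be its largest component. A {\em source} is a pair $\sigma=(s,\omega)$, where $s$ is a vertex and $\omega$ is an ordering of the vertices used to break ties. Its tree is built as follows.
\begin{quote}
\begin{tabbing}
put $s$ in a queue \\
{\tt while}\=\ the queue is not empty: \\
\> remove its first vertex $v$ \\
\> append the neighbors of $v$ that have never been queued, in the order $\omega$ \\
\> make $v$ the parent of each of them.
\end{tabbing}
\end{quote}
We choose $s$ uniformly from $\C$ and $\omega$ uniformly and independently. This is the breadth-first tree of~\cite{CM}, with vertices that enter the queue at the same step taken in random order.

Order the walks from $s$ by length, and walks of equal length lexicographically using $\omega$. By induction on the length, the tree path to a vertex is the first walk to that vertex, and vertices enter the queue in the order of their tree paths. Note that if one walk strictly precedes another, it still does so after both are extended by the same number of steps.

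The observed map is the union of the trees of $m$ independent sources. An edge of $\C$ is {\em missed} if it is in none of them, and $X_m$ is the number of missed edges. Let $n_k$ and $n_k^{\rm obs}$ be the numbers of vertices of $\C$ with true and observed degree $k$. Comparing the sums of the degrees shows that $n_k^{\rm obs}=n_k$ for all $k$ if and only if $X_m=0$.

For a set $F$ of edges, let $\mu(F)$ be the probability, given $G$, that the tree of one source contains no edge of $F$. Given $G$, all of $F$ is missed with probability $\mu(F)^m$.

One kind of edge needs separate treatment. Suppose $e$ is the edge opposite a vertex $w$ on an odd cycle in $\C$. Suppose also that the component $T$ of $G-w$ containing $e$ is a tree with at most $\log n$ vertices, joined to $w$ only by the two edges of the cycle. Then we call $e$ {\em blind}. A source outside $T$ is equidistant from the endpoints of $e$ and cannot see it. For a source inside $T$, the unique shortest path to one of the endpoints ends with $e$. Thus a blind edge is seen precisely by the sources in $T$.

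\section{Analytic Results}

Let $Z_t$ be the size of generation $t$ in a branching process with Poisson$(c)$ offspring and $Z_0=1$. Its extinction probability $q$ satisfies $q=\e^{c(q-1)}$ and $cq<1$. The limit $W=\lim Z_t/c^t$ is almost surely positive on survival, and has a density $f$ on $(0,\infty)$~\cite{AN}. Define
\[
a=\frac{c-1}{c+1} \enspace , \qquad
I=\int_0^\infty w f(w)^2\,\dd w \enspace , \qquad
\kappa=\frac{(c+1)\sqrt{\pi c}}{2}\,I \enspace , \qquad
\lambda=\lambda(n,m)=\frac{\kappa\, n\, a^m}{\sqrt m} \enspace .
\]
For $0\le\theta\le\infty$, let $\nu\in[0,1)$ solve $\nu\e^{-\nu}=c\,\e^{-c-\theta}$, and set
\[
\beta(\theta)=\frac{c(1-q)}{2}\,\frac{\nu^2}{1-\nu^2} \enspace .
\]
In particular $\nu=cq$ when $\theta=0$, and $\beta(\infty)=0$.

\begin{theorem}
\label{thm:exact}
As $n\to\infty$, uniformly in $m\ge1$,
\begin{equation}
\label{eq:main}
\Pr\left[\,n_k^{\rm obs}=n_k \mbox{ for all } k\,\right]
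=\exp\left(-\lambda(n,m)-\beta\!\left(\frac{m}{(1-q)n}\right)\right)+o(1) \enspace .
\end{equation}
Moreover, if $\lambda(n,m)\to\lambda_0<\infty$ and $m/((1-q)n)\to\theta\in[0,\infty]$, then $X_m$ converges in distribution to a Poisson variable with mean $\lambda_0+\beta(\theta)$.
\end{theorem}

To see the threshold~\eqref{eq:threshold}, put $\Lambda=\log(1/a)$ and write $m=(\log n-\frac12\log\log n+x)/\Lambda$. For bounded $x$, the right side of~\eqref{eq:main} is $\exp(-\beta(0)-\kappa\sqrt\Lambda\,\e^{-x})+o(1)$.

Below the threshold we can describe the remaining bias. Let $h_k=\E[Wf(W);\,W>0,\,Z_1=k-1]/I$, so that $\sum_k h_k=1$.

\begin{theorem}
\label{thm:below}
If $m\to\infty$ and $\lambda(n,m)\to\infty$, then in probability
\[
\frac{X_m}{\lambda}\to1 \qquad\mbox{and}\qquad
\sum_k\left|\frac{n_k^{\rm obs}-n_k}{2\lambda}-(h_{k+1}-h_k)\right|\to0 \enspace .
\]
\end{theorem}

Throughout the proofs we use the scales
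\[
R=\lfloor\sqrt{\log n}\rfloor \enspace , \qquad N=c^R \enspace ,
\]
so $N$ is larger than any power of $\log n$ but is $n^{o(1)}$. The letter $\eps$ denotes a positive constant, which may decrease from one statement to the next. An event holds with high probability (w.h.p.) if it fails with probability $o(1)$, and with {\em overwhelming} probability if it fails with probability $O(n^{-C})$ for every $C$. We write $B(v,t)$ for the ball of radius $t$ around $v$. Distances from an edge are measured from its nearer endpoint.

\subsection{Neighborhoods and branching processes}

The following facts are classical~\cite{AN}. We include short proofs of the forms we need.

\begin{lemma}
\label{lem:bp}
(a) For some $y>0$, $\sup_t\E\exp(yZ_t/c^t)<\infty$. All moments of $\sup_t Z_t/c^t$ are finite.

(b) The function $wf(w)$ is bounded and continuous. In particular $0<I<\infty$.

(c) With probability $1-O(N^{-\eps})$, either $Z_R=0$, or else $N^{-1/20}\le W\le N^{1/20}$ and $|Z_t/c^t-W|\le N^{-1/4}$ for $t=R$ and $t=42R$.
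\end{lemma}

\begin{pf}
(a) The functions $g_t(y)=\log\E\exp(yZ_t/c^t)$ obey $g_{t+1}(y)=c(\e^{g_t(y/c)}-1)$. By induction, $g_t(y)\le y+4y^2/(c-1)$ for all small $y\ge0$. Doob's inequality gives the moments.

(b) Let $g(z)=\e^{c(z-1)}$. Its iterates $g^j$ converge to $q$ uniformly on compact subsets of the open unit disk, and geometrically fast since $g'(q)=cq<1$. The characteristic function $\varphi$ of $W$ obeys $\varphi(ct)=g(\varphi(t))$. If $|\varphi(t)|=1$, this forces $\varphi(t/c^j)=1$ for all $j\ge1$, and then $t=0$ because $\varphi'(0)\ne0$. Hence $\varphi(c^jt)\to q$ uniformly for $t\in[1,c]$. Since
\[
c^j\varphi'(c^jt)=\varphi'(t)\prod_{i<j}g'(\varphi(c^it)) \enspace ,
\]
the integral of $|\varphi'|$ over $[c^j,c^{j+1}]$ decays geometrically. So $\varphi'$ is integrable, and Fourier inversion gives the claim.

(c) Both $\Pr[Z_R>0=W]=q-g^R(0)$ and $\Pr[0<W\le c^{-j}]\le\e\,(g^j(\E\,\e^{-W})-q)$ decay geometrically, in $R$ and $j$ respectively. The other bounds follow from $\E W=1$ and $\E(Z_t/c^t-W)^2=O(c^{-t})$.
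\end{pf}

For constant $C$, the ball of radius $CR$ around a given vertex has at most $N^{C+1}$ vertices with probability $1-O(1/N)$. The usual exploration therefore couples the subgraph it induces to the branching process, with error $O(1/N)$. The same holds for one edge, or two disjoint edges, conditioned to be present, with an independent branching process at each endpoint.

W.h.p.\ $G$ has the following properties.
\begin{itemize}
\item[(G1)] $|\C|=(1-q+o(1))n$, the other components have size $O(\log n)$, and there are $O(n)$ edges and $O(n)$ pairs of adjacent edges~\cite{Bollobas}. The diameter of $\C$ is $O(\log n)$~\cite{RW}.
\item[(G2)] $|B(v,t)|\le c^t\log^3n$ for all $v$ and $t$.
\item[(G3)] At most $nN^{-\eps}$ vertices $s\in\C$ have $|B(s,R)|<N^{0.9}$.
\end{itemize}
For (G2), the number of vertices at distance $t$ from $v$ is dominated by a binomial branching process, whose moment generating function is at most that of $Z_t$. By Lemma~\ref{lem:bp}(a) this number is at most $c^t\log^2n$ with overwhelming probability. Property (G3) follows from the coupling, Lemma~\ref{lem:bp}(c) and Markov's inequality.

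\subsection{Replacing the search by exponential clocks}

Fix an integer $k$. A {\em window} consists of a set $U$ of at most $2k$ vertices, a radius $1\le r\le\log^2n$, and a set $J$ of at most $2k$ {\em targets} at distance less than $r$ from $U$. Let $D$ be the set of vertices at distance less than $r$ from $U$. Let $\partial$ be the set at distance exactly $r$, and let $b=|\partial|$. Let $H$ be the graph on $D\cup\partial$ formed by the edges that meet $D$, and let $d_H$ be distance in $H$. For $x\in\partial$ and $z\in J$, put
\[
\ell_z=\min_{x\in\partial}d_H(x,z) \enspace , \qquad
\ell(x,z)=\begin{cases} d_H(x,z) & \mbox{if this is finite,} \\ \ell_z+\lceil\log_cb\rceil & \mbox{otherwise.}\end{cases}
\]
The window is {\em admissible} if the following hold for all $z\in J$.
\begin{itemize}
\item[(W1)] $b\ge N^{0.9}$ and $|D|+b\le N^{43}$.
\item[(W2)] $\ell_z<\infty$ and $\sum_{x\in\partial}c^{-d_H(x,z)}\ge b^{4/5}c^{-\ell_z}$.
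\item[(W3)] Any path in $G$ from some $x\in\partial$ to $z$ that starts with an edge of $H$, but is not contained in $H$, is longer than $\ell(x,z)$.
\end{itemize}
Every vertex of $H$ is within $r$ of $U$, so $\ell(x,z)=O(\log^2n)$.

In the {\em clock model}, the vertices $x\in\partial$ carry independent exponential variables $Y_x$ of mean $1$. The {\em winner} $x^*(z)$ at a target $z$ is the $x$ that minimizes $c^{d_H(x,z)}Y_x$. The idea is that $Y_x$ is the rescaled position of $x$ in the queue, and that each further step multiplies positions by $c$.

\begin{proposition}
\label{prop:clock}
Fix $k$, and fix a rule that assigns a set $\Phi\subseteq\partial^J$ to each $(U,r,J,H)$. W.h.p., every admissible window of $G$ has the following property. There is an event for the random source $\sigma$, of probability at least
\[
\Pr[\,(x^*(z))_{z\in J}\in\Phi\,]-N^{-\eps} \enspace ,
\]
which depends only on $s$ and on the order that $\omega$ induces outside $D$. On this event there is a tuple $(x(z))_{z\in J}\in\Phi$ such that the tree path to each $z\in J$ passes through $x(z)$, and continues along a shortest path of $H$.
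\end{proposition}

Applying this to both $\Phi$ and its complement gives two-sided estimates.

\begin{pf}
There are $n^{O(1)}$ choices of $(U,r,J)$. We fix one and condition on an outcome of $H$ satisfying (W1) and (W2). This reveals only pairs that meet $D$, so $G'=G-D$ is distributed as $G(n',c/n)$ with $n'=n-|D|$. Each random estimate on $G'$ below holds with overwhelming probability, which allows a union bound. Set
\[
\delta=N^{-2/5} \enspace , \qquad \eta=N^{-1/3} \enspace , \qquad K_0=\lfloor nN^{-2/3}\rfloor \enspace , \qquad K=\lfloor nb^{-3/4}\rfloor\le K_0 \enspace .
\]

{\em Step 1: the growth of the queue.} Run the search from $\sigma$ in $G'$. Let $\gamma(x)$ be the tree path to $x$. Let $\rho(x)$ be the {\em rank} of $x$, its position in the order of entry into the queue, with $\rho(x)=\infty$ if it never enters. Let $Q(i)$ be the number of vertices that have entered once $i$ have been removed, with $Q$ constant after the search ends. For $x\ne s$, we have $\rho(x)\le Q(i)$ exactly when the parent of $x$ has rank at most $i$.

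Call $\sigma$ {\em good} if $|B(s,R)|\ge N^{0.9}$ in $G'$ and
\begin{equation}
\label{eq:queue}
(1-\delta)\,c\min(i,K_0)\le Q(i)\le(1+\delta)\,ci \qquad\mbox{for all } i\ge N^{0.9} \enspace .
\end{equation}
Until the search ends, $Q(i)-1$ agrees with a process whose value at time $i$ is binomial with parameters $n'-1$ and $1-(1-c/n)^i$~\cite{AS}. Its mean is at most $ci$, and is $ci(1+O(N^{-2/3}))$ for $i\le K_0$. By the Chernoff bound, this process satisfies~\eqref{eq:queue} with probability $1-n\exp(-\Omega(N^{0.1}))$. When it does, a search that reaches $N^{0.9}$ vertices survives to step $K_0$ and satisfies~\eqref{eq:queue} too. By Markov's inequality, with overwhelming probability at most a fraction $1/n$ of all $\sigma$ meet the first condition for being good but not the second.

Suppose (G1)--(G3) hold. A vertex with $|B(s,R)|\ge N^{0.9}$ in $G'$ lies in $\C$. A vertex of $\C$ without this property is either counted in (G3) or is one of the $n^{o(1)}$ vertices within distance $R$ of $D$. So the good sources make up a fraction $1-O(N^{-\eps})$ of the sources in $\C$. Also, $G'$ inherits (G2).

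{\em Step 2: ranks determine routes.} Write $\hat\rho=\min(\rho,K)$. Say that $x\in\partial$ {\em clearly wins} $z$ if $d_H(x,z)<\infty$, $\rho(x)<K$, and
\begin{equation}
\label{eq:clear}
(1+\eta)\,c^{\ell(x,z)}\rho(x)\le c^{\ell(y,z)}\hat\rho(y) \qquad\mbox{for all } y\in\partial\setminus\{x\} \enspace .
\end{equation}
Let $\Psi$ be the event that all ranks in $\partial$ are at least $\sqrt n$, every target has a clear winner, and the tuple of these winners is in $\Phi$. It depends only on the values of $\hat\rho$ on $\partial$. We claim that if $\sigma$ is good, $\Psi$ holds and (W3) holds, then the tree path in $G$ to a target $z$ is $\gamma(x)$ followed by a shortest path of $H$, where $x$ clearly wins $z$.

This tree path first enters $D$ from some $y\in\partial$, and by minimality it begins with $\gamma(y)$. By (W3), at least $\ell(y,z)$ steps remain. If $y=x$, minimality and (W3) give the claim. To exclude $y\ne x$, it suffices to show that $\gamma(x)$ extended by $\ell(x,z)$ steps precedes $\gamma(y)$ extended by $\ell(y,z)$ steps. Let $j=|\ell(x,z)-\ell(y,z)|$, and note that $j\delta=o(\eta)$. Write $Q^j$ for the $j$th iterate of $Q$.

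If $\ell(x,z)\ge\ell(y,z)$, then~\eqref{eq:queue} and~\eqref{eq:clear} give
\[
Q^j(\rho(x))<(1+\eta)c^j\rho(x)\le\rho(y) \enspace .
\]
So the $j$th ancestor $y'$ of $y$ has larger rank than $x$, and $\gamma(x)$ precedes $\gamma(y')$. Extend both by $\ell(x,z)$ steps.

If $\ell(x,z)<\ell(y,z)$, they give
\[
Q^j(\rho(y)-1)\ge\min\left(K_0,\frac{c^j\hat\rho(y)}{1+\eta}\right)\ge\rho(x) \enspace .
\]
Either $x$ has depth less than $j$, so that its extended walk is the shorter one, or its $j$th ancestor $x'$ has smaller rank than $y$. In the latter case, extend $\gamma(x')$ and $\gamma(y)$ by $\ell(y,z)$ steps. This proves the claim.

{\em Step 3: averaging over sources.} Let $\Gamma$ be the fraction of good sources for which $\Psi$ holds. The law of $G'$ is invariant under relabeling. To study $\Gamma$ we may therefore first fix $G'$, and then place the vertices $x\in\partial$ at uniformly random distinct locations $\xi_x$ in it. By Step 1 we need only consider graphs $G'$ that satisfy (G2) and in which a fraction at least $(1-q)/2$ of all $\sigma$ are good.

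Take the $\xi_x$ to be independent for now. A good search reaches at least $K$ vertices. Hence $\E\Gamma=p_\Psi$, where $p_\Psi$ is the probability of $\Psi$ when the ranks are independent and uniform on $\{1,\dots,n'\}$.

Moving one $\xi_x$ affects only those sources for which its old or new location has rank at most $K$. Since $|B(s,t+1)|=Q(|B(s,t)|)$, a good source has
\[
|B(s,t)|\ge\min(K_0,\,c^tN^{-0.1}/2) \qquad\mbox{for } R\le t\le\log^2n \enspace .
\]
So if a vertex $v$ has rank at most $K$, then $s\in B(v,t)$, where $t$ is the least integer with $c^t\ge2KN^{0.1}$. By (G2), moving one $\xi_x$ changes $\Gamma$ by at most $L=O(b^{-3/4}N^{0.1}\log^3n)$. The bounded differences inequality~\cite{McDiarmid} gives
\[
\Pr\left[\,|\Gamma-p_\Psi|>N^{-0.1}\right]\le2\exp\left(-\frac{2N^{-0.2}}{bL^2}\right)\le2\exp\left(-\Omega\!\left(\frac{N^{0.05}}{\log^6n}\right)\right) \enspace .
\]
The $\xi_x$ are distinct with probability at least $1/2$, so conditioning on this at most doubles the bound. Thus $|\Gamma-p_\Psi|\le N^{-0.1}$ with overwhelming probability.

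{\em Step 4: from uniform ranks to clocks.} Generate independent uniform ranks as $\rho(x)=\lceil n'(1-\e^{-Y_x})\rceil$. For a target $z$, let $t_1<t_2$ be the two smallest of the independent exponential variables $c^{\ell(x,z)}Y_x$. The following four statements hold with the indicated failure probabilities.
\begin{itemize}
\item All $Y_x\ge2/\sqrt n$. This fails with probability at most $2b/\sqrt n$.
\item The minimum $t_1$ is attained at $x^*(z)$. The vertices with $d_H(x,z)=\infty$ have total rate at most $c^{-\ell_z}$, so by (W2) this fails with probability at most $b^{-4/5}$.
\item $t_1\le c^{\ell_z}b^{-3/4}/4$. By (W2) this fails with probability at most $\exp(-b^{1/20}/4)$.
\item $t_2\ge(1+2\eta)t_1$. If the rates are $w_x$, with sum $w$, this has probability $\sum_xw_x/(w_x+(1+2\eta)(w-w_x))\ge1-2\eta$.
\end{itemize}
Suppose they all hold. By the first, all ranks are at least $\sqrt n$, and each rank $\rho(y)$ below $K$ equals $n'Y_y(1+O(N^{-2/3}))$. By the second and third, $x=x^*(z)$ has $\rho(x)<K$ and satisfies~\eqref{eq:clear} against every $y$ with $\hat\rho(y)=K$. By the fourth, it satisfies~\eqref{eq:clear} against every other $y$. Hence $p_\Psi\ge\Pr[(x^*(z))_z\in\Phi]-O(\eta)$.

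The event required in the proposition is that $s\notin D$, $\sigma$ is good, and $\Psi$ holds.
\end{pf}

\subsection{Edges whose neighborhoods are trees}

Suppose $H$ is a forest and both endpoints of an edge $uv$ are targets. Let $T$ be the minimum of $c^{d_H(x,u)}Y_x$ over the boundary vertices on $u$'s side of the edge, and let $T'$ be the minimum of $c^{d_H(x,v)}Y_x$ over those on $v$'s side. These are independent exponentials, with rates $w$ and $w'$, say. In the clock model the edge is seen when the winner at one endpoint lies on the other side. It is therefore unseen exactly when $1/c<T/T'<c$, which has probability
\begin{equation}
\label{eq:psi}
\psi(w,w')=1-\frac{w}{w+cw'}-\frac{w'}{w'+cw}
=\frac{a}{1+\frac{2c}{(c+1)^2}(\cosh y-1)} \enspace , \qquad y=\log\frac{w'}{w} \enspace .
\end{equation}
We set $\psi=0$ if either rate is zero. Note that $\psi\le a$, with equality only when the two sides are balanced, and that $\log\psi$ is $1$-Lipschitz in $y$.

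For an edge $e$ of $\C$, let $r(e)$ be the least $r$ such that at least $N$ vertices are at distance exactly $r$ from $e$. By (G1) and (G2), $r(e)=O(\log n)$ and the ball of this radius has at most $N^2$ vertices. The {\em window of $e$} has radius $r(e)$, with $U$ and $J$ both consisting of the endpoints of $e$. It is admissible. Indeed, every $d_H(x,z)$ is $r$ or $r+1$, which gives (W2). A path as in (W3) must enter $D$, return to $\partial$, use an edge outside $H$, and then take at least $r$ more steps, so its length is at least $r+3$. We call $e$ {\em cyclic} if the graph $H$ of its window contains a cycle.

Next, call an edge $e$ {\em typical} if
\begin{itemize}
\item its ball of radius $51R$ induces a tree,
\item the numbers $A_e$ and $B_e$ of vertices at distance $R$ on its two sides both lie in $[N^{0.9},N^{1.1}]$, and
\item at least $N^{41}$ vertices are at distance $42R$ from it.
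\end{itemize}
Typical edges lie in $\C$ and are not cyclic. We write $\psi_e=\psi(A_e,B_e)$. Two distinct edges are {\em close} if their distance is at most $4R$, and {\em far} otherwise.

\begin{lemma}
\label{lem:tree}
There is a constant $\Delta=\Delta(c)\in(0,a)$ such that, for each fixed $k$, the following hold w.h.p.

(a) Every edge $e$ of $\C$ that is not cyclic has $\mu(e)\le a+N^{-\eps}$.

(b) Every set $F$ of $k$ pairwise far typical edges has $|\mu(F)-\prod_{e\in F}\psi_e|\le N^{-\eps}$.

(c) Every close pair of typical edges has $\mu(\{e_1,e_2\})\le a-\Delta$.
\end{lemma}

\begin{pf}
(a) Apply Proposition~\ref{prop:clock} and~\eqref{eq:psi} to the window of $e$.

(b) Take $r=R$, and let $U=J$ be the set of endpoints of $F$. Then $H$ consists of $k$ disjoint trees, and $b\le2kN^{1.1}$. Each target has at least $N^{0.9}\ge b^{4/5}$ boundary vertices at distance $\ell_z=R$, which gives (W2). For $x$ and $z$ in the same tree, (W3) follows as above. For $x$ and $z$ in different trees, their distance in $G$ exceeds $3R\ge R+\lceil\log_cb\rceil$. In the clock model the $k$ trees are independent, so~\eqref{eq:psi} gives the result.

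(c) Let $U$ be the endpoints of $e_1$, let $J$ be the endpoints of both edges, and take $r=42R$. Then $b\ge N^{41}$, and (W1) follows from (G2). Every $d_H(x,z)$ lies between $38R-1$ and $46R+2$. The sum in (W2) is thus at least $bc^{-8R-3}c^{-\ell_z}\ge b^{4/5}c^{-\ell_z}$. A path of length at most $46R+2$ ending at a target stays within $51R$ of $e_1$, where paths are unique, and this gives (W3). It remains to bound the probability that both edges are unseen in the clock model.

Write $e_i=u_iv_i$, so that the path containing both edges is $u_1,v_1,\dots,v_2,u_2$, and let $d=d_H(v_1,v_2)$. Let $T_i$ and $T_i'$ be the minima defined before~\eqref{eq:psi} for the edge $u_iv_i$, with rates $w_i$ and $w_i'$. Unless all four rates are positive and both ratios $w_i'/w_i$ lie in $[c^{-1/2},c^{1/2}]$, one of the edges is unseen with probability at most $\psi(1,\sqrt c)<a$, and we are done. By symmetry we may also assume that $w_1\ge w_2$.

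We have $T_1'=\min(T_0,c^{d+1}T_2)$, where $T_0$ comes from the boundary vertices that lie behind neither $u_1$ nor $u_2$. The rate of $T_0$ is $w_0=w_1'-c^{-d-1}w_2$, so
\[
c^{-1/2}-c^{-1}\le w_0/w_1\le c^{1/2} \enspace .
\]
Hence $\psi(w_1,w_0)\ge p_0$ for a constant $p_0>0$. Choose a constant $L$ with $\e^{-L}+\e^{-L/\sqrt c}\le p_0/2$. The event
\[
1/c<T_1/T_0<c \enspace , \qquad T_1\le L/w_1 \enspace , \qquad T_2'\le L/w_2
\]
has probability at least $p_0/2$. It is independent of the event $T_2>cL/w_2$, which has probability $\e^{-cL}$. When both occur, $T_2>cT_2'$, so $e_2$ is seen. Also $c^{d+1}T_2>c^2T_1>T_0$, so $T_1'=T_0$ and $e_1$ is unseen. Since $e_1$ is unseen with probability at most $a$, both edges are unseen with probability at most $a-p_0\e^{-cL}/2$.
\end{pf}

\subsection{Edges near cycles}

The bound $a$ can fail for cyclic edges. We now show that only the blind ones matter.

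\begin{lemma}
\label{lem:cyclic}
W.h.p.\ there are at most $N^5$ cyclic edges. If $m\ge(\log n)^{2/3}$, then w.h.p.\ every missed cyclic edge is blind.
\end{lemma}

\begin{pf}
Explore the window of a given edge, stopping if more than $N^2$ vertices are found. At most $N^4$ pairs of already discovered vertices are tested. So we find a cycle with probability $O(N^4/n)$, and two independent cycles with probability $O(N^8/n^2)$. Summing over edges, w.h.p.\ there are at most $N^5$ cyclic edges, and each has exactly one cycle in its window.

Let $e=uv$ be such an edge, and let $\partial^\circ=\{x\in\partial:d_H(x,u)\ne d_H(x,v)\}$. For $x\in\partial^\circ$, the event that $cY_x<Y_y$ for all $y\ne x$ has probability at least $1/(cb)$. These events are disjoint, and each makes $x$ the winner at the endpoint of $e$ farther from it. There are at most two shortest paths in $H$ from $x$ to that endpoint, and one ends with $e$. If there are two, they first differ at vertices of $D$, so the order of $\omega$ on $D$ selects each with probability $1/2$. This order is independent of the event in Proposition~\ref{prop:clock}, so
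\begin{equation}
\label{eq:cyc}
1-\mu(e)\ge\frac{|\partial^\circ|}{2cb}-N^{-\eps} \enspace .
\end{equation}

If $\partial^\circ\ne\partial$, then $e$ lies on the cycle, and the cycle has odd length $2j+1$. In that case $\partial\setminus\partial^\circ$ consists of the boundary vertices in the tree hanging from the vertex $w$ opposite $e$. Call the trees hanging from the other $2j$ vertices of the cycle the {\em side trees}. If $\partial^\circ$ is empty and the side trees have bounded size, then $e$ is blind.

For $0<\delta<1$, call $e$ {\em $\delta$-bad} if $|\partial^\circ|\le\delta|\partial\setminus\partial^\circ|$, unless $\partial^\circ$ is empty and the side trees have at most $1/\delta$ vertices in total. We claim that
\begin{equation}
\label{eq:bad}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pr[\mbox{there is a $\delta$-bad edge}]=0 \enspace .
\end{equation}
This proves the lemma. If there is no $\delta$-bad edge, then by~\eqref{eq:cyc} every cyclic edge that is not blind has $1-\mu(e)\ge\delta/(5c)$, and $N^5\e^{-\delta m/(5c)}\to0$.

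To prove~\eqref{eq:bad}, note that the expected number of cycles of length $2j+1$ with a marked edge is at most $c^{2j+1}/2$. Condition on one, and explore the trees hanging from it. While at most $N^2$ vertices have been found, each offspring number is binomial, and takes any admissible value with probability at most $\e^{O(N^2/n)}$ times the Poisson$(c)$ probability. Every outcome with at most $N^2$ vertices is thus at most $1+o(1)$ times as likely as for independent branching processes. The expected number of $\delta$-bad edges with windows of this size is at most
\begin{equation}
\label{eq:badsum}
(1+o(1))\sum_{j\ge1}c^{2j+1}\,p_j(\delta,n) \enspace ,
\end{equation}
where $p_j(\delta,n)$ is the probability that the marked edge is $\delta$-bad when an independent branching process $Z^y$ hangs from each vertex $y$ of the cycle.

Let $V^*=\sup_tZ^w_t/c^t$. For $y\ne w$, let $V_y=\inf_tZ^y_t/c^t$, and let $i(y)<j$ be the distance from $e$ to $y$. Almost surely, $V_y>0$ exactly when $Z^y$ survives. Since $|\partial^\circ|\ge V_yc^{r-i(y)}$ and $|\partial\setminus\partial^\circ|\le V^*c^{r-j}$, a $\delta$-bad edge has
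\begin{equation}
\label{eq:side}
V_y\le\delta\,c^{i(y)-j}\,V^* \qquad\mbox{for all } y\ne w \enspace .
\end{equation}
Choose $0<\alpha<1/2$ with $cq^{1-2\alpha}<1$. If $V^*\le c^{\alpha j}$, then~\eqref{eq:side} forces at least $2(1-2\alpha)j$ specified variables $V_y$ to be at most $c^{-\alpha j}$. As $j\to\infty$, each is that small with probability $q+o(1)$. By Lemma~\ref{lem:bp}(a), $\Pr[V^*>c^{\alpha j}]=O(c^{-3j})$. Therefore
\[
p_j(\delta,n)\le(q+o(1))^{2(1-2\alpha)j}+O(c^{-3j})
\]
uniformly in $\delta$ and $n$, and the terms of~\eqref{eq:badsum} are dominated by a convergent series.

Now fix $j$. If the edge is $\delta$-bad, one of three things happens. Some side tree is infinite, so that $0<\max_yV_y\le\delta V^*$; or the side trees are finite with more than $1/\delta$ vertices in total; or they have at most $1/\delta$ vertices and still meet $\partial$. The first two events have probabilities tending to zero with $\delta$. The third requires at least $N$ vertices within distance $j+1/\delta$ of $e$, so its probability tends to zero as $n\to\infty$. Dominated convergence gives~\eqref{eq:bad}.
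\end{pf}

\begin{lemma}
\label{lem:blind}
The number of blind edges converges in distribution to a Poisson variable with mean $\beta(0)$. If $m/((1-q)n)\to\theta$, the number of missed blind edges converges to a Poisson variable with mean $\beta(\theta)$. When $\theta=0$, w.h.p.\ all blind edges are missed.
\end{lemma}

\begin{pf}
By Cayley's formula, the expected number of blind edges whose tree $T$ has $t\le\log n$ vertices is $O((c\,\e^{1-c})^t)$. Since $c\,\e^{1-c}<1$, it suffices to consider bounded $t$ and then let the bound grow.

The numbers of cycles of lengths $l=3,4,\dots$ converge to independent Poisson variables with means $c^l/(2l)$~\cite{Bollobas}. W.h.p.\ cycles of bounded length are far apart, and the neighborhoods hanging from their vertices converge to independent branching processes. In the limit, an odd cycle lies in $\C$ and carries a blind edge when exactly one of its $l$ processes survives. That edge is missed with probability $(1-|T|/|\C|)^m\to\e^{-\theta|T|}$, and these events are asymptotically independent for disjoint trees $T$. In particular, for $\theta=0$ all blind edges are missed w.h.p.

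Let $\tau$ be the expectation of $\e^{-\theta\cdot(\text{total progeny})}$ on the event of extinction. Then $\tau=\e^{-\theta}\e^{c(\tau-1)}$ and $\tau\le q$, so $c\tau=\nu$. The missed blind edges are a thinning of the Poisson family of cycles, with mean
\[
\sum_{l=3,5,\dots}\frac{c^l}{2l}\;l\,(1-q)\,\tau^{l-1}=\frac{c(1-q)}2\,\frac{\nu^2}{1-\nu^2} \enspace .
\]
\end{pf}

\subsection{Counting the missed edges}

Until further notice, assume that $m\to\infty$ and that $\lambda$ is bounded away from zero, so $m=O(\log n)$. Let $S=\sum_e\psi_e^m$, summed over typical edges. Let $S_k$ be the same sum with each edge weighted by its number of endpoints of degree $k$.

\begin{lemma}
\label{lem:sum}
In probability, $S/\lambda\to1$ and $S_k/(2\lambda)\to h_k$ for each $k$.
\end{lemma}

\begin{pf}
Couple the two sides of an edge to independent branching processes with limits $W$ and $W'$. By Lemma~\ref{lem:bp}(c), with probability $1-O(N^{-\eps})$ either one process dies by generation $R$, or the edge is typical and $\psi_e=\psi(W,W')(1+O(N^{-1/5}))$. Since $mN^{-1/5}\to0$ and $\psi\le a$,
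\[
\E S=(1+o(1))\,\frac{cn}2\,\E[\psi(W,W')^m]+O(na^mN^{-\eps}) \enspace ,
\]
and the last term is $o(\lambda)$.

On the event $W,W'>0$, the variable $y=\log(W'/W)$ has density $\E[W\e^yf(W\e^y);\,W>0]$. By Lemma~\ref{lem:bp}(b) this is bounded and continuous, and it equals $I$ at $y=0$. Substitute $y=t/\sqrt m$ in~\eqref{eq:psi}. Then $(\psi/a)^m$ converges to $\exp(-ct^2/(c+1)^2)$ and is at most $(1+ct^2/(c+1)^2)^{-1}$. By dominated convergence,
\[
\E[\psi(W,W')^m]=(1+o(1))\,a^m\,I\,(c+1)\sqrt{\frac{\pi}{cm}} \enspace ,
\]
so $\E S=(1+o(1))\lambda$. Restricting to $Z_1=k-1$ replaces $I$ by $Ih_k$, and so $\E S_k=(2h_k+o(1))\lambda$.

For the second moments, pairs of edges that share a vertex contribute $O(na^{2m})$. Disjoint pairs couple to independent processes, with total error $O(n^2a^{2m}/N)$. Both terms are $o(\lambda^2)$, so both variances are $o(\lambda^2)$.
\end{pf}

We now condition on $G$. The estimates below hold w.h.p.\ over $G$.

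First we dispose of the edges of $\C$ that are neither typical nor cyclic. If the ball of radius $51R$ around such an edge induces a tree and one side has no vertex at distance $R$, then the edge is a bridge and every source sees it. By Lemma~\ref{lem:bp}(c) and Markov's inequality, there are at most $nN^{-\eps}$ others. By Lemma~\ref{lem:tree}(a), the expected number of these that are missed is at most
\begin{equation}
\label{eq:atyp}
nN^{-\eps}(a+N^{-\eps})^m=o(\lambda) \enspace .
\end{equation}

Next, let $X$ be the number of missed typical edges, and let $\mathcal V_k$ be the number of ordered $k$-tuples of them that are pairwise far. For a set $F$ of $k$ pairwise far typical edges, Lemma~\ref{lem:tree}(b) gives
\begin{equation}
\label{eq:power}
\mu(F)^m=(1+o(1))\prod_{e\in F}\psi_e^m+O\!\left((2N^{-\eps/2})^m\right)
\end{equation}
uniformly in $F$, as one sees by asking whether $\prod\psi_e$ exceeds $N^{-\eps/2}$. The last term sums to $o(\lambda^k)$ over all tuples. By (G2), at most $N^5$ edges lie within distance $4R$ of any edge. So the tuples that are not pairwise far contribute at most $k^2S^{k-1}N^5a^m=o(\lambda^k)$ to the expansion of $S^k$. With Lemma~\ref{lem:sum}, this gives
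\begin{equation}
\label{eq:far}
\E[\mathcal V_k\mid G]=(1+o(1))\lambda^k \enspace .
\end{equation}
Finally, by Lemma~\ref{lem:tree}(c), the expected number of close pairs of missed typical edges is
\begin{equation}
\label{eq:close}
\Pi=O\!\left(nN^5(a-\Delta)^m\right) \enspace .
\end{equation}

\begin{pf}[Proof of Theorem~\ref{thm:below}]
If $m<(\log n)^{2/3}$, then $\lambda=n^{1-o(1)}$. So $\Pi=o(\lambda^2)$, and the number of cyclic edges is $o(\lambda)$. If $m\ge(\log n)^{2/3}$, then $\Pi=o(\lambda)$, and by Lemmas~\ref{lem:cyclic} and~\ref{lem:blind} the number of missed cyclic edges is bounded in probability. In both cases~\eqref{eq:atyp} shows that $(X_m-X)/\lambda\to0$ in probability. Equation~\eqref{eq:far} for $k=1,2$, together with~\eqref{eq:close}, shows that $X$ has conditional mean $(1+o(1))\lambda$ and conditional variance $o(\lambda^2)$. Hence $X_m/\lambda\to1$.

Let $E_k$ count the pairs consisting of a missed edge and an endpoint of it with true degree $k$. The same two moments, computed from~\eqref{eq:power} with the weights of $S_k$, give $E_k/(2\lambda)\to h_k$. Since $\sum_kE_k=2X_m$ and $\sum_kh_k=1$, this convergence also holds in $\ell^1$.

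If no two missed edges shared a vertex, we would have $n_k^{\rm obs}-n_k=E_{k+1}-E_k$ exactly. By (G1) and Lemma~\ref{lem:tree}(c), the expected number of adjacent pairs of missed typical edges is $O(n(a-\Delta)^m)=o(\lambda)$. So the missed edges become disjoint once $o(\lambda)$ of them are restored to the map. Restoring one edge changes each side of the identity by at most $4$ in $\ell^1$, and the theorem follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:exact}]
It suffices to consider sequences along which $\lambda$ and $m/((1-q)n)$ have limits $\lambda_0$ and $\theta$ in $[0,\infty]$.

Suppose first that $0<\lambda_0<\infty$. Then $m\sim(\log n)/\Lambda$ and $\theta=0$, and~\eqref{eq:close} gives $\Pi=O(n^{-\eps})$. Let $Y$ be the largest size of a pairwise far set of missed typical edges. We have $Y(Y-1)\cdots(Y-k+1)\le\mathcal V_k$, so by~\eqref{eq:far} each conditional moment of $Y$ is bounded. We also have $X\le N^5Y$. The falling factorial $X(X-1)\cdots(X-k+1)$ equals $\mathcal V_k$ unless some close pair is missed. By the Cauchy--Schwarz inequality, their conditional expectations differ by at most
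\[
N^{5k}\,\E[Y^{2k}\mid G]^{1/2}\,\Pi^{1/2}\to0 \enspace .
\]
Thus, for every $k$, the $k$th conditional factorial moment of $X$ tends to $\lambda_0^k$ in probability. It follows that the law of $X$ given $G$ converges in probability to Poisson$(\lambda_0)$.

Blind edges have $\mu(e)=1-o(1)$, so by Lemma~\ref{lem:tree}(a) they are cyclic, and hence not typical. By~\eqref{eq:atyp} and Lemmas~\ref{lem:cyclic} and~\ref{lem:blind}, w.h.p.\ $X_m$ equals $X$ plus the number of blind edges. The latter is a function of $G$ and converges to Poisson$(\beta(0))$. The two terms are therefore asymptotically independent, and $X_m$ converges to Poisson$(\lambda_0+\beta(0))$.

Now drop the standing assumption on $m$, and suppose $\lambda_0=0$. Given $\delta>0$, let $m'$ be the least integer with $\lambda(n,m')\le\delta$. For large $n$ we have $m'\le m$ and $\lambda(n,m')\ge a\delta/2$. By the previous case, the first $m'$ sources see every edge that is not blind with probability at least $\e^{-\delta}-o(1)$. Since $\delta$ is arbitrary, w.h.p.\ the $m$ sources miss only blind edges, and Lemma~\ref{lem:blind} completes this case.

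Finally, if $\lambda_0=\infty$, apply Theorem~\ref{thm:below} with $\max(m,\lfloor\log\log n\rfloor)$ sources. Since $X_m$ is nonincreasing in $m$, we get $\Pr[X_m=0]\to0$. This proves~\eqref{eq:main}.
\end{pf}

\section{Discussion and Conclusions}

Clauset and Moore~\cite{CM} showed that one source turns a Poisson degree distribution into a power law. We have determined how many sources it takes to undo this completely. For large $c$ the threshold~\eqref{eq:threshold} is about $(c/2)\log n$. Theorem~\ref{thm:below} also covers approximate maps. If $1/n\ll\zeta\ll1$, the total variation distance between the observed and true degree distributions falls to $\zeta$ at
\[
m=\frac{\log(1/\zeta)-\frac12\log\log(1/\zeta)}{\Lambda}+O(1) \enspace .
\]
Since $1/\Lambda\approx c/2$ for large $c$, this agrees with the linear dependence on average degree that was seen numerically for preferential attachment graphs in~\cite{CM2}.

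The threshold is not set by the average edge. One tree contains a fraction $2/(c(1+q))$ of the edges of the giant component, which exceeds $2/(c+1)$ because $cq<1$. The edges found last are those whose two sides grow at nearly the same rate, and each source sees one of these with probability close to $2/(c+1)$. The balance has to hold to within about $1/\sqrt m$, and this is the origin of the $\log\log n$ term. Blind edges behave differently: each is hidden from all but a bounded number of vertices, so no $o(n)$ random sources can make the map exact with high probability.

Our results are for constant $c$, and for sources that are placed at random and break ties independently. Three questions remain.

First, what happens when $c$ grows with $n$? Blind edges then disappear, and we expect a single threshold near $(c/2)\log(cn)$. Our estimates are not uniform in $c$, so this is only a conjecture.

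Secondly, how much can be gained by choosing the sources with knowledge of the graph? One source in each pendant tree takes care of the blind edges. We do not know whether careful placement can also lower the constant $1/\Lambda$.

Finally, how does the answer change if all sources break ties in the same way? Even cycles can then hide edges too, so $\beta$ should change. It would be interesting to know whether~\eqref{eq:threshold} stays the same.

\begin{thebibliography}{99}

\bibitem{Faloutsos} M. Faloutsos, P. Faloutsos and C. Faloutsos, ``On power-law relationships of the Internet topology.'' {\em Proc. ACM SIGCOMM}, 251--262 (1999).

\bibitem{Lakhina} A. Lakhina, J. Byers, M. Crovella and P. Xie, ``Sampling biases in IP topology measurements.'' {\em Proc. IEEE INFOCOM}, 332--341 (2003).

\bibitem{CM} A. Clauset and C. Moore, ``Traceroute sampling makes random graphs appear to have power law degree distributions.'' arXiv:cond-mat/0312674 (2003).

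\bibitem{ACKM} D. Achlioptas, A. Clauset, D. Kempe and C. Moore, ``On the bias of traceroute sampling: or, power-law degree distributions in regular graphs.'' {\em J. ACM} {\bf 56}(4) (2009).

\bibitem{BGHK} S. Bhamidi, J. Goodman, R. van der Hofstad and J. Komj\'athy, ``Degree distribution of shortest path trees and bias of network sampling algorithms.'' {\em Ann. Appl. Probab.} {\bf 25}, 1780 (2015).

\bibitem{CM2} A. Clauset and C. Moore, ``Accuracy and scaling phenomena in Internet mapping.'' {\em Phys. Rev. Lett.} {\bf 94}, 018701 (2005).

\bibitem{DallAsta1} L. Dall'Asta, I. Alvarez-Hamelin, A. Barrat, A. V\'azquez and A. Vespignani, ``Exploring networks with traceroute-like probes: theory and simulations.'' {\em Theoret. Comput. Sci.} {\bf 355}, 6 (2006).

\bibitem{DallAsta2} L. Dall'Asta, ``Dynamic exploration of networks: from general principles to the traceroute process.'' arXiv:0706.3768 (2007).

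\bibitem{FV} A. D. Flaxman and J. Vera, ``Bias reduction in traceroute sampling: towards a more accurate map of the Internet.'' arXiv:0705.3243 (2007).

\bibitem{Blondel} V. D. Blondel, J.-L. Guillaume, J. M. Hendrickx and R. M. Jungers, ``Distance distribution in random graphs and application to networks exploration.'' arXiv:0706.3322 (2007).

\bibitem{EHM} T. Erlebach, A. Hall and M. Mihal'\'ak, ``Approximate discovery of random graphs.'' {\em Proc. SAGA} (2007).

\bibitem{HHM} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem, ``Distances in random graphs with finite variance degrees.'' {\em Random Structures Algorithms} {\bf 27}, 76 (2005).

\bibitem{IPVT} M. D'Achille, N. Curien, N. Enriquez, R. Lyons and M. \"Unel, ``Ideal Poisson--Voronoi tessellations on hyperbolic spaces.'' arXiv:2303.16831 (2023).

\bibitem{AN} K. B. Athreya and P. E. Ney, {\em Branching Processes}. Springer (1972).

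\bibitem{Bollobas} B. Bollob\'as, {\em Random Graphs}, 2nd ed. Cambridge University Press (2001).

\bibitem{RW} O. Riordan and N. Wormald, ``The diameter of sparse random graphs.'' {\em Combin. Probab. Comput.} {\bf 19}, 835 (2010).

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th ed. Wiley (2016).

\bibitem{McDiarmid} C. McDiarmid, ``On the method of bounded differences.'' In {\em Surveys in Combinatorics}, 148--188. Cambridge University Press (1989).

\end{thebibliography}
\end{document}
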